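\documentclass[prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\emph{Proof.}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{The Big Rip of Phantom NLED-Based Magnetic Universes\\ Is Generically Anisotropic for $-3<\omega_B<-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A magnetic universe whose non-linear electrodynamics (NLED) Lagrangian behaves at weak field as a negative power $F^{-s/2}$ mimics a phantom fluid with $\omega_B=-1-2s/3$. Within Friedmann geometry its late-time attractor is an isotropic big rip. We determine the fate of this model among all expanding Bianchi I universes, diagonal or not, that contain dust and frozen-in field lines. For any statistical distribution of the field, we prove that every solution ends in a big rip, and that for $s<3$ every isotropic end state is unstable against shear. For a statistically isotropic field we classify the end states completely. If $s\geq3$, every solution isotropizes. If $s<3$, almost none does, and the principal expansion rates generically approach the ratios $(1+s):1:1$, $2:s:1$ and $2:2:(s-1)$ for $0<s\leq1$, $1\leq s\leq2$ and $2\leq s<3$, respectively. In particular, the known phantom attractor of $L=-F/4+\alpha F^2+\beta/F$ is a saddle, and generic scale factors blow up with exponents $(2/3,2/3,1/3)$ in place of $(1/2,1/2,1/2)$.
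\end{abstract}

\maketitle

\section{Introduction}

Non-linear electrodynamics (NLED) offers a way to obtain unusual cosmic expansion from a familiar field. In the ``magnetic universe'' a plasma screens the electric field, the magnetic field lines are frozen in, and the field is averaged over small scales in the manner of Tolman and Ehrenfest \cite{tolman}. A term quadratic in the invariant $F=F_{\mu\nu}F^{\mu\nu}$ can then produce a bounce \cite{delorenci}, while negative powers of $F$ produce late-time acceleration \cite{nps,ngsp}.

Garc\'{\i}a-Salcedo, Gonzalez, Moreno and Quiros \cite{source} studied the flat Friedmann-Robertson-Walker (FRW) phase space of the Lagrangians $L\propto F^{1/(1-m)}$ and
\be L=-\frac14F+\alpha F^2+\beta F^{-1}.\label{L}\ee
They found that for $m>1$ the field mimics phantom matter and dominates the future. For (\ref{L}) with $\beta<0$ their future attractor has equation of state parameter $\omega_B=-7/3$ and deceleration parameter $q=-3$, and they associated it with a big rip. Later work confirmed the FRW big rip and showed that the squared sound speed is negative in the phantom regime \cite{nocompelling}. Other papers fitted such models to observations \cite{montiel}, extended the phase space analysis \cite{exploring}, and refined the average \cite{cesar}. All of these impose FRW geometry, so they cannot say whether the attractor attracts anisotropic universes.

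There is reason to ask. A big rip driven by a perfect fluid tends to erase anisotropy; see \cite{berndt} for rigorous results of this kind. A tangled frozen-in field, however, responds to shear like an elastic medium \cite{hosking}, and elastic dark energy can have anisotropic attractors \cite{solid}. The closest global results are those of Calogero and Heinzle \cite{ch}. They classified diagonal Bianchi I solutions with a single anisotropic source obeying $-1<\omega<1$, and showed that isotropization is non-generic when the isotropic state of the matter is unstable. Their hypotheses exclude phantom matter. Exact anisotropic big rips with prescribed constant pressure ratios were constructed in \cite{cataldo}.

Our aim is to find the future of the phantom magnetic universe for all expanding Bianchi I data and for every Lagrangian with a negative-power limit $F^{-s/2}$ at weak field. We prove that the big rip always occurs. For a statistically isotropic field, the isotropic attractor of \cite{source} is global when $s\geq3$, that is, $1<m\leq5/3$. When $s<3$ it attracts only a set of measure zero, and we find in closed form the state that attracts almost every solution. The second range contains the model (\ref{L}), the exponents fitted in \cite{montiel}, and every phantom model with a Gaussian field of finite mean energy.

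Section II sets up the equations. Section III proves the results that hold for any field statistics, and section IV classifies the end states for isotropic statistics. Section V applies the classification to (\ref{L}), and section VI discusses its meaning and limits. Two lemmas on differential equations are proved in the appendix. Units are such that $8\pi G=c=1$.

\section{Frozen-In NLED Fields Coupled to General Relativity}

Consider Einstein gravity with comoving dust and an electromagnetic Lagrangian $L(F)$. For a purely magnetic field $\mathbf B=B\hat B$ we have $F=2B^2$. The energy density and the spatial stress tensor are
\be U(B)=-L(2B^2),\quad -UI+BU_B\,(I-\hat B\hat B^T),\label{stress}\ee
where $U_B=dU/dB$. We assume that $U$ is positive and $C^2$ on an interval $0<B<B_{\max}\leq\infty$, and that
\be\begin{split}&U=U_0B^{-s}\,[1+r(B)],\qquad U_0>0,\quad s>0,\\
&r,\;Br_B,\;B^2r_{BB}\to0\quad\text{as }B\to0.\end{split}\label{hyp}\ee
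For the power laws of \cite{source} with $m>1$, $s=2/(m-1)$.

Every Bianchi I metric can be written as
$$ds^2=dt^2-a(t)^2\,|T(t)\,d\mathbf x|^2,\qquad\det T=1.$$
The matrix $T$ is defined up to a time-dependent rotation on the left. We fix this rotation by requiring $\dot TT^{-1}=H\Sigma$ to be symmetric, where $H=\dot a/a$. The traceless matrix $\Sigma$ is the dimensionless shear. The eigenvalues $H_1\geq H_2\geq H_3$ of $\Theta=H(I+\Sigma)$ are the principal expansion rates.

Flux freezing means that the comoving components of the Faraday tensor are constant in each small cell of the medium. In the orthonormal frame $aT\,d\mathbf x$ this reads
\be\mathbf B=a^{-2}\,Tb,\label{frozen}\ee
with $b$ a constant vector. We describe the random field by the distribution $\mu$ of $b$ over the cells. It is a time-independent probability measure with compact support in $\mathbb R^3\setminus\{0\}$, and $\langle\cdot\rangle$ denotes its average. As in the usual magnetic universe, the source of gravity is the average of (\ref{stress}). This is the defining assumption of the model.\footnote{If $\mu$ consists of finitely many atoms, no approximation is involved. Each field (\ref{frozen}) solves the source-free NLED equations, because $L_F\,{*F}$ has the form $f_i(t)\,dt\wedge dx^i$. The model is then exactly Einstein gravity with finitely many independent NLED fields.} When $\mu$ is uniform on a sphere and $T=I$, it gives the perfect fluid used in \cite{source}.

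We call $\mu$ \emph{isotropic} if it is rotation invariant. Such a $\mu$ need not have compact support away from zero. Indeed, $(U,\mu)$ gives the same equations as $\bar U(B)=\langle U(B|b|)\rangle$ with the uniform measure on the unit sphere, so it suffices that $\bar U$ obey our assumptions. If $U$ is a finite sum of powers, $\bar U$ is a sum of the same powers. For a Gaussian field its coefficients are finite exactly when $s<3$. Any non-degenerate covariance can be absorbed into the initial value of $T$.

Let $\rho_m$ be the dust density, and put
$$\rho=\langle U\rangle+\rho_m,\quad\chi=\frac{\rho_m}{\rho},\quad\Pi=-\frac{\langle BU_B\,\hat B\hat B^T\rangle}{\rho}.$$
For a total stress tensor $P$, the Einstein equations are $\dot\Theta+3H\Theta=P+\frac12(\rho-\tr P)I$ and $(\tr\Theta)^2-\tr\Theta^2=2\rho$. By (\ref{stress}) the first of these is
$$\dot\Theta+3H\Theta=(\rho-\tfrac12\rho_m)I+\rho\,\Pi.$$
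We set $a=1$ initially and use a prime for the derivative with respect to $\tau=\ln a$. Write $X^\circ$ for the traceless part of a matrix and $|X|^2=\tr X^TX$. Then
\be T'=\Sigma T,\qquad\Sigma'=\Omega\,(3\Pi^\circ-\Gamma\Sigma),\label{sys}\ee
\be\frac{H'}{H}=-3+\Omega\Gamma,\label{Hp}\ee
where
$$\Omega=\frac{\rho}{3H^2}=1-\frac{|\Sigma|^2}{6},\qquad\Gamma=3+\tr\Pi-\frac32\chi.$$
Since $\rho_m=\rho_{m0}e^{-3\tau}$, the system (\ref{sys}) is closed. We fix $\rho_{m0}\geq0$ and take $H>0$. The space of initial data is
\be\begin{split}\Psi=\{(T,\Sigma):\;&\det T=1,\;\;|\Sigma|^2<6,\\
&|Tb|<B_{\max}\text{ on supp}\,\mu\}.\end{split}\ee
``Almost every'' and ``null'' refer to Lebesgue measure on $\Psi$.

At weak field the stress is governed by
\be\varphi(T)=\langle|Tb|^{-s}\rangle,\qquad K(T)=s\,\frac{\langle B^{-s}\hat B\hat B^T\rangle}{\langle B^{-s}\rangle}.\label{K}\ee
The matrix $K$ is positive semidefinite and has trace $s$. Let $\nabla_\xi$ denote the derivative along $T\mapsto e^{\epsilon\xi}T$ at $\epsilon=0$. Then $\nabla_\xi\ln\varphi=-\tr(K\xi)$.

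For $|\xi|\leq1$, both $\nabla_\xi\ln B$ and $\nabla_\xi\hat B$ are bounded, and hence so is $\nabla_\xi K$. Moreover $-BU_B=U_0B^{-s}(s+sr-Br_B)$ and $\rho_m\leq\rho_{m0}$. Writing $B_+$ for the largest value of $B$ on the support of $\mu$, we obtain from (\ref{hyp})
\be|\Pi-K|+\chi+|\nabla_\xi(\Pi-K)|+|\nabla_\xi\chi|\to0\label{approx}\ee
as $B_+\to0$, uniformly in $T$, $\tau\geq0$ and $|\xi|\leq1$. In this limit (\ref{sys}) becomes
\be T'=\Sigma T,\qquad\Sigma'=\Omega\,[3K^\circ-(3+s)\Sigma].\label{lim}\ee

\section{Phantom Magnetic Universe with Arbitrary Field Statistics}

\subsection{The big rip}

\begin{theorem}\label{rip}
For any $\mu$, every solution with data in $\Psi$ reaches $a=\infty$ at a finite time $t_*$. As $t\to t_*$, we have $\rho\to\infty$ and
$$\liminf\frac{H_3}{H}\geq\frac3{3+s},\qquad\liminf\frac{\dot H}{H^2}\geq\frac{3s}{3+s}.$$
Thus all three principal expansion rates diverge.
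\end{theorem}

\begin{pf}
A traceless symmetric matrix has eigenvalues at most $\sqrt{2/3}$ times its norm. Hence, in every cell,
\be(\ln B)'=-2+\hat B\cdot\Sigma\hat B\leq-2+2\sqrt{1-\Omega}\leq-\Omega.\label{Bdec}\ee
So $B$ stays in $(0,B_+(0)]$. On this interval $|BU_B|/U$ is bounded and $U$ has a positive lower bound. It follows that $\Pi$, $\Gamma$ and
\be(\ln\Omega)'=-\tr(\Pi\Sigma)+\tfrac13\Gamma|\Sigma|^2\label{Om}\ee
are bounded, and the solution exists for all $\tau\geq0$. Also $3H^2\geq\rho$ is bounded below by a positive constant.

Let $\zeta=\int_0^\tau\Omega\,d\tau$. If $\zeta$ stayed bounded, (\ref{Hp}) would give $H=O(e^{-3\tau})$, a contradiction. Therefore $\zeta\to\infty$, and (\ref{Bdec}) gives $B_+\to0$ and $\rho\to\infty$. By (\ref{approx}),
$$\frac{d\Sigma}{d\zeta}=3K^\circ-(3+s)\Sigma+o(1).$$
Integration gives
\be\Sigma=\frac{3\tilde K^\circ}{3+s}+o(1),\label{avg}\ee
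where $\tilde K(\zeta)$ is the average of $K(\zeta_1)$ over $0\leq\zeta_1\leq\zeta$ with weight $e^{(3+s)\zeta_1}$.

The matrix $\tilde K$ is positive semidefinite with trace $s$. Since $I+\Sigma=3(I+\tilde K)/(3+s)+o(1)$, the bound on $H_3$ follows. Also $|\tilde K^\circ|^2\leq2s^2/3$, so
\be\liminf\Omega\geq1-\frac{s^2}{(3+s)^2}>0.\label{Om0}\ee
Since $\Gamma\to3+s$, (\ref{Hp}) gives the bound on $\dot H/H^2=H'/H$. Thus $H$ grows exponentially in $\tau$, and $t_*=\int d\tau/H$ is finite.
\end{pf}

From now on we use that every solution obeys (\ref{lim}) up to an error $o(1)$ in $\Sigma'$, and that $\Omega\geq\Omega_0$ for some constant $\Omega_0>0$.

\subsection{Instability of the isotropic rip}

The metric becomes asymptotically FRW when the conformal metric $\gamma=T^TT$ converges. The shear-free equilibria of (\ref{lim}) are the points $T_*$ with $K^\circ(T_*)=0$, that is, the critical points of $\varphi$. Besides isotropic fields, they include discrete arrangements such as orthogonal triads.

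\begin{theorem}\label{earn}
Let $0<s<3$ and let $\mu$ be arbitrary. Every shear-free equilibrium of (\ref{lim}) has a linear mode that grows as $a^\lambda$ with
\be\lambda\geq\lambda_s=\frac12\sqrt{(3+s)^2+\frac85s(3-s)}-\frac{3+s}2>0.\label{rate}\ee
For isotropic $\mu$ and $T_*=I$, five modes grow at exactly the rate $\lambda_s$. In the full system (\ref{sys}), the data for which $\gamma$ converges form a null set.
\end{theorem}

\begin{pf}
For a traceless symmetric $\xi$,
$$\nabla_\xi^2B^{-s}=B^{-s}\left[s(s+2)(\hat B\cdot\xi\hat B)^2-2s\,\hat B\cdot\xi^2\hat B\right].$$
Let $\xi_1,\dots,\xi_5$ be an orthonormal basis of such matrices. Then $\sum_A\xi_A^2=\frac53I$ and $\sum_A(\hat B\cdot\xi_A\hat B)^2=|(\hat B\hat B^T)^\circ|^2=\frac23$. Summing and averaging gives
\be\sum_A\nabla_{\xi_A}^2\varphi=-\frac23\,s(3-s)\,\varphi,\label{lap}\ee
whatever the measure $\mu$.

Put $W=T^{-1}\Sigma T$. Then $\gamma'=2\gamma W$ and $W'=T^{-1}\Sigma'T$. Since $T^{-1}\Pi T$ depends only on $\gamma$ and $\tau$, (\ref{sys}) reduces to a second order equation for $\gamma$. Near a critical point write $\gamma=T_*^Te^{2\xi}T_*$. The linearization of (\ref{lim}) is
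$$\xi''+(3+s)\xi'=3\mathcal S\xi,$$
where $-\mathcal S$ is the Hessian of $\xi\mapsto\ln\varphi(e^\xi T_*)$ at zero. The operator $\mathcal S$ is symmetric, and by (\ref{lap}) its trace is $\frac23s(3-s)$. Its largest eigenvalue is therefore at least $\frac2{15}s(3-s)$, which gives (\ref{rate}). In the isotropic case rotation invariance makes $\mathcal S$ a multiple of the identity.

Suppose now that $\gamma$ converges. Then $T^{-1}KT$ converges, and the equation for $W$ shows that $W\to3\lim T^{-1}K^\circ T/(3+s)$. This limit must vanish because $\gamma'=2\gamma W$. So $(\gamma,\gamma')$ tends to an equilibrium.

By (\ref{approx}), near any equilibrium the full vector field converges in $C^1$ to that of (\ref{lim}) as $\tau\to\infty$. Lemma \ref{thin} of the appendix therefore gives a neighborhood of the equilibrium with the following property: for each large integer $\tau_0$, the values at $\tau_0$ of the solutions that remain there for all $\tau\geq\tau_0$ form a null set. Countably many such neighborhoods cover the equilibria. The flow maps are $C^1$ diffeomorphisms onto their images, and $(T,\Sigma)\mapsto(\gamma,\gamma')$ is a submersion. Both pull null sets back to null sets, which proves the last claim.
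\end{pf}

Equation (\ref{lap}) is the classical eigenvalue equation behind the spherical functions of $SL(3,\mathbb R)/SO(3)$ \cite{helgason}. Here it plays the role of Laplace's equation in Earnshaw's theorem: the magnetic energy has no minimum at fixed volume.

\section{End States for a Statistically Isotropic Field}

In this section $\mu$ is isotropic. Then $\varphi$, $K$ and $\Pi$ depend on $T$ only through $M=TT^T$, and
\be M'=\Sigma M+M\Sigma.\label{M}\ee
The matrices $K$ and $\Pi$ commute with $M$, since they commute with every reflection that preserves $M$.

Let $e^{2\sigma_i}$ be the eigenvalues of $M$, with $\sigma_1\geq\sigma_2\geq\sigma_3$, and put $x_{ij}=\sigma_i-\sigma_j$. The principal scale factors are $a_i=ae^{\sigma_i}$. The corresponding eigenvalues of $K$ are $k_i=-\partial\ln\varphi/\partial\sigma_i$.

\begin{theorem}\label{main}
Along every solution, $\Sigma$ converges and the $k_i$ tend to limits $\bar k_i$. As $t\to t_*$,
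\be\frac{H_i}{H}\to\frac{3(1+\bar k_i)}{3+s},\qquad(t_*-t)H_i\to p_i,\label{Hi}\ee
and $a_i=(t_*-t)^{-p_i+o(1)}$, where
\be p_i=\frac{2(1+\bar k_i)}{s^2+2s-\sum_j\bar k_j^2}.\label{pi}\ee
If $s\geq3$, every solution ends in the state $P_{iso}$ below. If $0<s<3$, every solution ends in one of the four states below, and almost every solution ends in $P_{gen}$.
\end{theorem}

\begin{enumerate}

\item Isotropic rip:
$$P_{iso}:\quad\bar k=(s/3,s/3,s/3).$$
Here $p_i=1/s$ and $q=-1-s$. This is the FRW attractor of \cite{source}.

\item Generic rip ($0<s<3$):
$$P_{gen}:\quad\bar k_i=\min\{1,\max\{0,s-i+1\}\}.$$
Its exponents and deceleration parameter are given in Table \ref{tab}.

\item Oblate exceptional rip ($0<s<2$):
$$P_{12}:\quad\bar k=(s/2,s/2,0).$$

\item Prolate exceptional rip ($1<s<3$):
$$P_{23}:\quad\bar k=(1,(s-1)/2,(s-1)/2).$$

\end{enumerate}

\begin{table}[t]
\caption{The end state of almost every solution. In the last row it is the end state of every solution.}\label{tab}
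\begin{ruledtabular}
\begin{tabular}{cccc}
$s$&$m$&$(p_1,p_2,p_3)$&$-1-q$\\\hline
$(0,1]$&$[3,\infty)$&$\dfrac{(1+s,1,1)}{s}$&$\dfrac{3s}{3+s}$\\[8pt]
$[1,2]$&$[2,3]$&$\dfrac{(2,s,1)}{2s-1}$&$\dfrac{3(2s-1)}{3+s}$\\[8pt]
$[2,3)$&$(5/3,2]$&$\dfrac{(2,2,s-1)}{3(s-1)}$&$\dfrac{9(s-1)}{3+s}$\\[8pt]
$[3,\infty)$&$(1,5/3]$&$\dfrac{(1,1,1)}{s}$&$s$
\end{tabular}
\end{ruledtabular}
\end{table}

The proof occupies the rest of this section.

\subsection{The averaged stress}

Up to a constant factor, $\varphi$ is the spherical average $\varphi_s(M)$ of $(u\cdot Mu)^{-s/2}$ over unit vectors $u$. The map $u\mapsto M^{1/2}u/|M^{1/2}u|$ has Jacobian $(\det M)^{1/2}|M^{1/2}u|^{-3}$. Changing variables gives the classical duality
\be\begin{split}\varphi_s(M)&=(\det M)^{-1/2}\,\varphi_{3-s}(M^{-1}),\\
K_s(M)&=I-K_{3-s}(M^{-1}).\end{split}\label{dual}\ee

For $0<s<3$ there is also a standard integral representation \cite{carlson}. For any vector $g\neq0$, $|Tg|^{-s}$ is a constant multiple of $\int e^{sy}\exp(-\frac12e^{2y}|Tg|^2)\,dy$. Averaging over a standard Gaussian vector $g$ gives
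\be\varphi_s(M)\propto\int_{-\infty}^\infty\frac{e^{sy}\,dy}{\sqrt{\det(I+e^{2y}M)}}.\label{int}\ee
Let $f(y)$ be this integrand, normalized to a probability density. Differentiation gives
\be k_i=\int\theta(y+\sigma_i)f(y)\,dy,\qquad\theta(y)=\frac{1+\tanh y}{2}.\label{ki}\ee
In particular $1>k_1\geq k_2\geq k_3>0$, and $k_i-k_j\leq x_{ij}/2$ for $i<j$.

\begin{lemma}\label{kk}
Let $0<s<3$.

(a) There is $\kappa=\kappa(s)>0$ such that $k_i-k_j\geq\kappa\tanh x_{ij}$ whenever $i<j$ and $i-1<s<j$.

(b) Let $x_{i,i+1}\to\infty$, with the other gap arbitrary. If $s\geq i$, then $k_i\to1$. If $s\leq i$, then $k_{i+1}\to0$.
\end{lemma}

\begin{pf}
Within a factor $2^{3/2}$, the integrand of (\ref{int}) equals $e^{h(y)}$, where
$$h(y)=sy-\sum_l\max\{0,y+\sigma_l\}.$$
The slope of $h$ takes the values $s$, $s-1$, $s-2$, $s-3$ on the four intervals separated by $-\sigma_1\leq-\sigma_2\leq-\sigma_3$.

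(a) The slope is at least $s-i+1>0$ to the left of $-\sigma_i$, and at most $s-j<0$ to the right of $-\sigma_j$. So the interval $[-\sigma_i-1,-\sigma_j+1]$ has probability bounded below by a positive constant that depends only on $s$. On this interval, with $x=x_{ij}$,
$$\theta(y+\sigma_i)-\theta(y+\sigma_j)\geq\frac{\sinh x}{\cosh x+\cosh(x+2)}\geq\frac{\tanh x}{1+e^2}.$$
The difference is non-negative everywhere, so (\ref{ki}) gives the claim.

(b) Let $x=x_{i,i+1}$ and $s\geq i$. The slope is at least $1$ to the left of $-\sigma_i$, and it is non-negative between $-\sigma_i$ and $-\sigma_{i+1}$. For fixed $\ell>0$, the probability of $y\leq-\sigma_i+\ell$ is thus at most $2^{3/2}(1+\ell)/(x-\ell)$, which tends to zero. Hence $\liminf k_i\geq\theta(\ell)$ for every $\ell$, and $k_i\to1$. If $s\leq i$, the slope is non-positive between the two points and at most $-1$ to the right of $-\sigma_{i+1}$. The same estimate then applies to $y\geq-\sigma_{i+1}-\ell$ and gives $k_{i+1}\to0$.
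\end{pf}

\subsection{Isotropization for $s\geq3$}

For $s=3$, (\ref{dual}) gives $K=I$, and (\ref{avg}) gives $\Sigma\to0$.

Let $s>3$, and regard $\psi=\ln\varphi_s$ as a function on the plane $\sigma_1+\sigma_2+\sigma_3=0$. By (\ref{dual}), $e^\psi$ is the spherical average of $(\sum_ie^{-2\sigma_i}u_i^2)^{(s-3)/2}$. This integrand is log-convex in $\sigma$, so $\psi$ is convex by H\"older's inequality. By (\ref{lap}) and symmetry,
$$\psi=\tfrac1{15}s(s-3)|\sigma|^2+O(|\sigma|^3).$$
Thus $\psi\geq0$, and the norm $|K^\circ|$ of its gradient is at least $c\min\{1,|\sigma|\}$ for some $c>0$. The Hessian of $\psi$ is bounded, so also $|K^\circ|^2\leq C\psi$.

Along a solution, $\psi'=-\tr(K^\circ\Sigma)$ and $|K'|\leq C|\Sigma|$. Equations (\ref{lim}) and (\ref{Om}) give
\begin{align*}(\psi-\ln\Omega)'&=-\tfrac13(3+s)|\Sigma|^2+o(1),\\
[\tr(K^\circ\Sigma)]'&\geq\Omega_0|K^\circ|^2-C|\Sigma|^2+o(1).\end{align*}
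For small $\epsilon>0$, the function $\mathcal V=\psi-\ln\Omega-\epsilon\tr(K^\circ\Sigma)$ therefore satisfies
$$\mathcal V\geq c\,(\psi+|\Sigma|^2),\qquad\mathcal V'\leq-c\,(|K^\circ|^2+|\Sigma|^2)+o(1).$$
For each $\delta>0$, the inequality $\mathcal V\geq\delta$ forces a positive lower bound on $|K^\circ|^2+|\Sigma|^2$. Hence $\mathcal V\to0$, so that $M\to I$ and $\Sigma\to0$. The end state is $P_{iso}$.

\subsection{Convergence for $0<s<3$}

A conservation law controls the non-diagonal degrees of freedom. From (\ref{sys}) and (\ref{Hp}),
$$(a^3H\,T^{-1}\Sigma T)'=3a^3H\Omega\;T^{-1}\Pi^\circ T.$$
Write $T=M^{1/2}O$ with $O$ orthogonal. The right side is symmetric because $\Pi$ commutes with $M$. So the antisymmetric part of $a^3H\,T^{-1}\Sigma T$ is constant. Since $H$ is bounded below, in any orthonormal eigenbasis of $M$ we get
\be|\Sigma_{ij}\sinh x_{ij}|\leq Ce^{-3\tau}.\label{J}\ee

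Call the gap $x_{i,i+1}$ \emph{active} if $i-1<s<i+1$. Thus $x_{12}$ is active for $s<2$, and $x_{23}$ is active for $s>1$. Let $\mathcal C$ be either $\{1,2,3\}$ or a pair $\{i,i+1\}$ with an active gap. Let $\bar\sigma$ be the mean of the $\sigma_i$ over $\mathcal C$. Define $\hat\sigma$ as the matrix with the eigenvectors of $M$ and with eigenvalues $\sigma_i-\bar\sigma$ for $i\in\mathcal C$ and zero otherwise. Put $R=|\hat\sigma|$, which is a Lipschitz function of $\tau$.

We claim that
\be R''+(3+s)\Omega R'\geq\kappa\Omega_0\tanh R-o(1)\label{key}\ee
at all times when $R>0$ and, if $\mathcal C$ is a pair, the other gap is at least $1$.

At such times $\hat\sigma$ is a smooth function of $M$, and (\ref{M}) gives $RR'=\tr(\hat\sigma\Sigma)$. The divided-difference formula for the derivative of a matrix function gives
\begin{align*}\tr(\hat\sigma'\Sigma)={}&\sum_{i\in\mathcal C}(\Sigma_{ii}-\bar\sigma')^2+\sum_{\substack{i,j\in\mathcal C\\i\neq j}}\Sigma_{ij}^2\,x_{ij}\coth x_{ij}\\
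&+2\sum_{i\in\mathcal C,\,j\notin\mathcal C}(\sigma_i-\bar\sigma)\,\Sigma_{ij}^2\coth x_{ij},\end{align*}
where $x\coth x$ is read as $1$ at $x=0$. The first sum is at least $R'^2$ by the Cauchy-Schwarz inequality. The second is non-negative. The third is $R\,O(e^{-6\tau})$ by (\ref{J}). Differentiating $RR'$ and using (\ref{lim}), we obtain
$$RR''\geq\Omega\,[3\tr(\hat\sigma K)-(3+s)RR']-o(1)\,R.$$
The largest $x_{ij}$ within $\mathcal C$ is at least $R$. So Lemma \ref{kk}(a) gives
$$\tr(\hat\sigma K)=\frac1{|\mathcal C|}\sum_{\substack{i,j\in\mathcal C\\i<j}}x_{ij}(k_i-k_j)\geq\frac\kappa3R\tanh R,$$
and (\ref{key}) follows.

Apply Lemma \ref{dich} of the appendix to (\ref{key}) with $\mathcal C=\{1,2,3\}$. It shows that either $M\to I$ or $x_{13}\to\infty$. In the first case the end state is $P_{iso}$.

In the second case consider an active gap. At late times when it lies in any fixed bounded interval, the other gap exceeds $1$. So Lemma \ref{dich} applies again, and each active gap tends to $0$ or to $\infty$. Using Lemma \ref{kk}(b) and $k_1+k_2+k_3=s$, we find three possibilities:

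\begin{itemize}

\item $s<2$, $x_{12}\to0$ and $x_{23}\to\infty$. Then $k_3\to0$ and $k_1-k_2\to0$, which is $P_{12}$.

\item $s>1$, $x_{23}\to0$ and $x_{12}\to\infty$. Then $k_1\to1$ and $k_2-k_3\to0$, which is $P_{23}$.

\item All active gaps diverge. For $s\leq1$ we get $k_2,k_3\to0$. For $1<s<2$ we get $k_1\to1$ and $k_3\to0$. For $s\geq2$ we get $k_1,k_2\to1$. This is $P_{gen}$.

\end{itemize}

The matrix $K$ itself also converges. Let $E_i$ project onto the first $i$ eigenvectors of $M$, so that
$$K=k_3I+(k_2-k_3)E_2+(k_1-k_2)E_1.$$
In each case above, either $k_i-k_{i+1}\to0$ or $x_{i,i+1}\to\infty$. When the gap diverges, the non-zero entries of $E_i'$ are $\Sigma_{jl}\coth x_{jl}$ with $j\leq i<l$, and their transposes. They are $O(e^{-3\tau})$ by (\ref{J}), so $E_i$ converges. Therefore $K$ has a limit $\bar K$.

For every $s>0$ we have now shown that $K\to\bar K$. Equation (\ref{avg}) gives $\Sigma\to3\bar K^\circ/(3+s)$, which is the first limit in (\ref{Hi}). Then (\ref{Hp}) gives
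$$\frac{\dot H}{H^2}\to\nu=\frac32\,\frac{s^2+2s-\sum_j\bar k_j^2}{3+s},$$
and $\nu>0$ by Theorem \ref{rip}. Since $d(1/H)/dt\to-\nu$ and $1/H\to0$, we have $(t_*-t)H\to1/\nu$. This proves (\ref{Hi}) and (\ref{pi}). Finally, for almost every $\tau$, $\sigma_i'=e\cdot\Sigma e$ for a unit eigenvector $e$ of $M$ belonging to $\sigma_i$. Hence $\sigma_i'\to(3\bar k_i-s)/(3+s)$, which gives the asymptotics of $a_i$.

\subsection{The exceptional states attract null sets}

Let $0<s<3$. The data with $M\to I$ form a null set by Theorem \ref{earn}. It remains to treat $P_{12}$ and $P_{23}$.

Consider $P_{12}$, so that $s<2$. Along such a solution the third eigendirection $n$ of $M$ converges. Near a given direction $n_0$ choose a smooth family of rotations $O(n)$ that take the third axis to $n$. Write
$$M=O(n)\diag(e^{\eta+2w},e^{-2\eta})\,O(n)^T,$$
where $w$ is a small traceless symmetric $2\times2$ matrix and $\eta$ is a large number. We use $z=(n,w,\eta,\Sigma)$ as coordinates. A solution ending in $P_{12}$ with $n\to n_0$ has $w\to0$, $\eta\to\infty$ and $\Sigma\to\Sigma_*=3\bar K^\circ/(3+s)$. Also $4\tau-\eta\to\infty$, because $B_+$ is comparable to $e^{\eta/2-2\tau}$ and tends to zero.

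We first show that the vector field has a $C^1$ limit in this region. The rescaled matrix
$$e^{-\eta}M=O\diag(e^{2w},e^{-3\eta})\,O^T$$
has a simple smallest eigenvalue even at $e^{-3\eta}=0$. So by (\ref{M}), $n'$, $w'$ and $\eta'=-n\cdot\Sigma n$ are smooth functions of $(n,w,e^{-3\eta},\Sigma)$ up to $e^{-3\eta}=0$.

The matrix $K$ is unchanged by this rescaling. It is the ratio of the integrals of $e^{2y}M(I+e^{2y}M)^{-1}$ and of $1$ against the weight in (\ref{int}). After rescaling, both integrands and their first derivatives in $(n,w,\eta)$ are bounded by $Ce^{sy}/(1+e^{2y})$, which is integrable since $s<2$. As $\eta\to\infty$ they converge pointwise, and the $\eta$-derivatives tend to zero. Dominated convergence shows that $K$ converges in $C^1$.

Finally, we may take $T=O\diag(e^{\eta/2+w},e^{-\eta})$. Each coordinate derivative is then a $\nabla_\xi$ with bounded $\xi$, so (\ref{approx}) controls the remaining terms. Consider the convex sets
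\begin{align*}V_\tau=\{&|n-n_0|,\,|w|,\,|\Sigma-\Sigma_*|<\epsilon,\\
&\eta_0<\eta<4\tau-\eta_0\}.\end{align*}
On them the vector field is bounded. For small $\epsilon$ and large $\eta_0$, its Jacobian is as close as we wish to a constant matrix $A$. This matrix is the Jacobian of the limiting vector field at $(n,w,\Sigma)=(n_0,0,\Sigma_*)$.

To see that $A$ has a positive eigenvalue, take $n_0$ along the third axis and $O(n_0)=I$. Consider the perturbations
$$w=\tfrac x2\diag(1,-1),\qquad\delta\Sigma=\tfrac v2\diag(1,-1,0).$$
They leave $n'$ and $\eta'$ unchanged. In the limit $k_3=0$, $k_1+k_2=s$ and $k_1-k_2=\kappa_*x+O(x^3)$, where $\kappa_*\geq\kappa$ by Lemma \ref{kk}(a). So these perturbations span an invariant plane of $A$, on which
$$x'=v,\qquad v'=\Omega_*\,[3\kappa_*x-(3+s)v],$$
with $\Omega_*=1-|\Sigma_*|^2/6>0$. This system has negative determinant, and hence a positive eigenvalue.

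By Lemma \ref{thin}, the solutions that stay in $V_\tau$ for all $\tau\geq\tau_0$ form a null set at $\tau_0$. Every solution ending in $P_{12}$ is of this kind for one of finitely many $n_0$ and some integer $\tau_0$. Pulling back by the flow and by the submersion $(T,\Sigma)\mapsto(M,\Sigma)$ gives a null subset of $\Psi$.

For $P_{23}$ use the same coordinates for $M^{-1}$. It obeys (\ref{M}) with $-\Sigma$ in place of $\Sigma$, and (\ref{dual}) replaces $s$ by $3-s<2$ in the integrals. Now $B_+$ is comparable to $e^{\eta-2\tau}$, so the range of $\eta$ is $\eta_0<\eta<2\tau-\eta_0$. The unstable plane is the one that splits $\sigma_2$ from $\sigma_3$, and Lemma \ref{kk}(a) applies to it because $s>1$. The argument is otherwise identical. This completes the proof of Theorem \ref{main}.

\section{Combination of Positive and Negative Powers of $F$}

For the Lagrangian (\ref{L}),
$$U=\frac{B^2}{2}-4\alpha B^4-\frac{\beta}{2B^2}.$$
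The infrared attractor of \cite{source} exists for $\beta<0$, and then (\ref{hyp}) holds with $s=2$. If $\alpha\leq0$, we have $B_{\max}=\infty$. All expanding Bianchi I data are then covered, and so are Gaussian fields. If $\alpha>0$, $B_{\max}$ is the zero of $U$, and the results cover the data in which every cell has positive energy.

By Theorem \ref{rip}, the big rip occurs for all these data. For isotropic statistics there are three possible end states.

\begin{enumerate}

\item The isotropic rip $P_{iso}$:
$$p=(\tfrac12,\tfrac12,\tfrac12),\qquad\Omega=1,\qquad q=-3.$$
This is the point $P^{IR}_{nled}$ of \cite{source}, which is stable against FRW perturbations. It is a saddle in Bianchi I. Its five unstable modes grow as $a^{\lambda_2}$, with $\lambda_2=(\sqrt{141/5}-5)/2\approx0.155$.

\item The exceptional rip $P_{23}$:
$$p=(\tfrac8{13},\tfrac6{13},\tfrac6{13}),\qquad\Omega=\tfrac{99}{100},\qquad q=-\tfrac{59}{20}.$$
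It attracts a null set of data.

\item The generic rip $P_{gen}$:
$$p=(\tfrac23,\tfrac23,\tfrac13),\qquad\Omega=\tfrac{24}{25},\qquad q=-\tfrac{14}5.$$
It attracts almost every solution. Two directions expand twice as fast as the third, and the shear keeps a fraction $1/25$ of $3H^2$.

\end{enumerate}

These numbers do not depend on $\alpha$, on $|\beta|$, on the amount of dust, or on the distribution of field strengths.

The weak-field powers $F^{-1/4}$ and $F^{-1/8}$ fitted in \cite{montiel} have $s=1/2$ and $s=1/4$. Their generic exponents are $(3,2,2)$ and $(5,4,4)$, in place of the FRW values $(2,2,2)$ and $(4,4,4)$.

\section{Discussion and Conclusions}

The big rip of the phantom magnetic universe survives arbitrary Bianchi I anisotropy, but its FRW description is generic only when $\omega_B\leq-3$. The reason is that a frozen-in field remembers the strain accumulated by the expansion. For isotropic statistics and weak fields, a small strain $\sigma$ at fixed volume changes the magnetic energy by the fraction $s(s-3)|\sigma|^2/15$. For $0<s<3$ the energy decreases, so the stress amplifies the strain. Equation (\ref{lap}) shows that no other field statistics can reverse this sign in all five shear directions.

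The three generic regimes reflect the behavior of $\varphi$ at large strain. By (\ref{int}), it falls off as $\exp(-\sum_i\bar k_i\sigma_i)$ with the $\bar k_i$ of $P_{gen}$, apart from logarithms at $s=1$ and $s=2$. This is the reciprocal of the singular value function that Falconer introduced for self-affine sets \cite{falconer}. Here its exponents fix the final expansion rates through $H_i\propto1+\bar k_i$.

This instability differs from the one in \cite{nocompelling}. The negative squared sound speed found there affects short wavelengths for every $s>0$. The shear instability is homogeneous, and for isotropic statistics it disappears at $s=3$. Our results do not cure the short-wavelength problem, and they make no claim about inhomogeneous perturbations.

There are three further limits. The model neglects reconnection and small-scale motions of the plasma. The explicit exponents are proved for isotropic statistics only, while Theorems \ref{rip} and \ref{earn} hold for any statistics. Finally, we have not treated the braneworld versions in \cite{source}, because on an anisotropic brane the projected bulk Weyl tensor is not determined by the brane equations \cite{sms}.

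In summary, every expanding Bianchi I phantom magnetic universe satisfying (\ref{hyp}) ends in a big rip. For a statistically isotropic field, Table \ref{tab} gives its generic form for every exponent, with a sharp transition from anisotropic to isotropic behavior at $m=5/3$.

\section{Appendix: Dynamical Systems}

The first lemma is a version of the standard invariant cone argument of stable manifold theory \cite{kh}. We give the proof because our equations are non-autonomous and one coordinate is unbounded.

\begin{lemma}\label{thin}
Let $A$ be a real matrix with an eigenvalue of positive real part. There is $\epsilon>0$ with the following property. Let $X(\tau,z)$ be a vector field that is $C^1$ in $z$ and uniformly bounded on convex open sets $V_\tau$, $\tau\geq\tau_0$. Suppose that $\|D_zX-A\|\leq\epsilon$ there. Then the values $z(\tau_0)$ of the solutions of $z'=X$ that stay in $V_\tau$ for all $\tau\geq\tau_0$ form a null set.
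\end{lemma}

\begin{pf}
Split $z=z_u+z_c$ along the generalized eigenspaces of $A$ with positive and with non-positive real part. Choose an inner product making these orthogonal, and constants $0<c_1<c_2$, such that
$$z_u\cdot Az_u\geq c_2|z_u|^2,\qquad z_c\cdot Az_c\leq c_1|z_c|^2.$$
Take $\epsilon=(c_2-c_1)/2$ in the corresponding operator norm.

Let $d$ be the difference of two solutions that stay in $V_\tau$. Convexity gives $|d'-Ad|\leq\epsilon|d|$. Hence $Q=|d_u|^2-|d_c|^2$ obeys
$$Q'\geq(c_1+c_2)Q+(c_2-c_1-2\epsilon)|d|^2=(c_1+c_2)Q.$$
If $Q(\tau_0)>0$, then $|d|$ grows exponentially. This is impossible because $X$ is bounded. So $|d_u|\leq|d_c|$ at $\tau_0$ for every such pair. The set in question thus lies on a Lipschitz graph of positive codimension, which is null.
\end{pf}

\begin{lemma}\label{dich}
Let $R\geq0$ be Lipschitz on $[0,\infty)$, and let $0\leq g(\tau)\leq g_1$ with $g_1>0$. Suppose that for each $\delta>0$ there is $c_\delta>0$ with the following property. For every $\Lambda>\delta$, at all sufficiently late times with $\delta\leq R\leq\Lambda$, the function $R$ is $C^2$ and $R''+gR'\geq c_\delta$. Then $R\to0$ or $R\to\infty$.
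\end{lemma}

\begin{pf}
Let $v$ be the Lipschitz constant and put $d=c_\delta/(2g_1)$. At late times in the strip $\delta\leq R\leq\Lambda$, we have $R''\geq c_\delta/2$ whenever $R'\leq d$. So $R$ has no late local maximum in the strip. Moreover, after a stay of length $\ell_\delta=2(v+d)/c_\delta$ in the strip, $R'\geq d$ for the rest of that stay. The time $\ell_\delta$ does not depend on $\Lambda$.

Suppose that $R$ is bounded and does not tend to zero. Take $0<\delta<\limsup R$ and $\Lambda>\sup R$. Since $R$ cannot stay in the strip forever, it falls below $\delta$ and rises above $\delta$ at arbitrarily late times. This produces late local maxima in the strip, a contradiction.

Suppose that $R$ is unbounded and does not tend to infinity. Take $\delta>\liminf R$ and $\Lambda>\delta+v\ell_\delta$. Then $R$ crosses the strip from $\Lambda$ down to $\delta$ at arbitrarily late times. But during one stay it can decrease by at most $v\ell_\delta$, again a contradiction.
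\end{pf}

\end{document}
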